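# On quasi-isometry classes of infinite dimensional Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher proved that all infinite dimensional Teichmüller spaces are locally bi-Lipschitz equivalent to $\ell^\infty$, and hence to each other. We show that neither conclusion holds globally. No infinite dimensional Teichmüller space is quasi-isometric to $\ell^\infty$ or bi-Lipschitz equivalent to a Banach space, and there are continuum many such spaces no two of which are quasi-isometric.

## 1 Introduction

A basic problem about a Teichmüller space is how much of the underlying Riemann surface can be recovered from it. In finite dimensions the large-scale geometry is already enough. Apart from a few small cases, quasi-isometric Teichmüller spaces come from homeomorphic surfaces, and every quasi-isometry is close to an isometry (see [Bo], [EMR]). The proofs start from the maximal dimension of a quasi-flat. This invariant gives nothing in infinite dimensions. By Earle-Li [EL], every infinite dimensional Teichmüller space contains an isometric copy of the infinite polydisk, and therefore of every separable metric space.

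Two contrasting results are known in the infinite dimensional case (see the survey [FM]). Markovic [Ma] proved that two such spaces are biholomorphic only if the surfaces are quasiconformally equivalent. Fletcher [Fl] proved that any two of them are locally bi-Lipschitz equivalent, both being modelled on $\ell^\infty$. This leaves the question whether Fletcher's equivalences can be made global. As far as we know, no two infinite dimensional Teichmüller spaces have been distinguished up to bi-Lipschitz equivalence, and none has been distinguished from $\ell^\infty$. A theorem of Haettel-Hoda-Petyt [HHP] might suggest a positive answer. It implies that every finite dimensional Teichmüller space is quasi-isometric to an injective metric space, that is, to a space with the same Lipschitz extension property as $\ell^\infty$.

We answer the question negatively, even for quasi-isometries. We first show that an $L$-bi-Lipschitz homeomorphism of the line has a quasiconformal extension with dilatation of order $(\log L)^2$. With Ramsey's theorem, this produces Lipschitz maps into Teichmüller spaces which have no good extension. It follows that no infinite dimensional Teichmüller space is quasi-isometric to an injective space, and that the constants in [HHP] cannot be independent of the surface (§5). We then use the location of these obstructions to tell Teichmüller spaces apart (§6). For instance, the Teichmüller space of $\mathbb C\setminus\{0,1!,2!,3!,\dots\}$ is quasi-isometric neither to the universal Teichmüller space nor to that of $\mathbb C\setminus\{0,1,2,4,8,\dots\}$. Complements of such sequences give continuum many quasi-isometry classes.

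## 2 Preliminaries

We fix notation and define the invariant used later. Our reference for Teichmüller theory is [GL].

Let $R$ be a hyperbolic Riemann surface. Its Teichmüller space $T(R)$ consists of the classes $[\mu]$ of Beltrami coefficients on $R$, homotopies being taken modulo the ideal boundary. The Teichmüller distance is $\tau=\frac12\log K$, where $K$ is the least dilatation in the appropriate homotopy class. It is complete and geodesic, and it is induced by the quotient norm of $L^\infty$ on tangent spaces. We write $o=[0]$, and $B(r)$ for the open ball of radius $r$ about $o$. The space $T(R)$ is infinite dimensional exactly when $R$ has nonempty ideal boundary or $\pi_1(R)$ is not finitely generated.

A $K$-quasiconformal homeomorphism $f$ of $\mathbb C$ satisfies (see [AVV])
$$\frac{|f(a)-f(b)|}{|f(a)-f(c)|}\le 16^K\left(1+\frac{|a-b|}{|a-c|}\right)^K.\tag{2.1}$$

A *configuration* is a tuple $z=(z_1,\dots,z_m,z_\infty)$ of distinct points of $\widehat{\mathbb C}$, up to Möbius transformations. We set $\delta(z,z')=\frac12\log K$, where $K$ is the least dilatation of a quasiconformal homeomorphism of $\widehat{\mathbb C}$ taking $z$ to $z'$. No homotopy condition is imposed here. An increasing real $m$-tuple $x$ is identified with the configuration $(x_1,\dots,x_m,\infty)$.

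Let $B$ be a subset of a metric space $M$. The *extension constant* $e(B,M)\in[1,\infty]$ is the infimum of all $\lambda\ge1$ with the following property. For every finite metric space $Z$ and nonempty $S\subset Z$, every 1-Lipschitz map $f:S\to B$ has an extension $F:Z\to M$ such that
$$d(F(z),F(z'))\le\lambda\,(d(z,z')+1),\qquad z,z'\in Z.\tag{2.2}$$
A space $M$ is *injective* if 1-Lipschitz maps into it always have 1-Lipschitz extensions. Then $e(M,M)=1$. The real spaces $\ell^\infty$ and $L^\infty$ are injective, and the complex ones are bi-Lipschitz equivalent to injective spaces.

**Lemma 2.1.** *Let $c\ge1$. Suppose that $\varphi:M\to M'$ and $\psi:M'\to M$ both satisfy (2.2) with $\lambda=c$, and that $d(\psi\varphi(x),x)\le c$ for all $x\in M$. Then*
$$e(B,M)\le5c^2\,e(\varphi(B),M')\qquad\text{for all }B\subset M.$$

*Proof.* Let $f:S\to B$ be 1-Lipschitz and let $\lambda>e(\varphi(B),M')$. Give distinct points of $Z$ the new distance $d'=c(d+1)$. Then $\varphi f$ is 1-Lipschitz for $d'$, so it has an extension $F'$ satisfying (2.2) for $d'$. The map $\psi F'$ satisfies (2.2) for $d$ with constant $3c^2\lambda$. Replacing its values on $S$ by those of $f$ increases distances by at most $2c$. ∎

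The lemma applies to any quasi-isometry and its coarse inverse.

A finite dimensional Teichmüller space is hierarchically hyperbolic (see [BHS]). By [HHP, Theorem A and Proposition 1.1], every hierarchically hyperbolic space is quasi-isometric to an injective space. Hence
$$e(T(R),T(R))<\infty\qquad\text{if }\dim T(R)<\infty.\tag{2.3}$$
This includes the Poincaré disk $\Delta$, which is the Teichmüller space of a four-punctured sphere.

## 3 A dilatation estimate

**Theorem 3.1.** *There is a universal constant $C_0\ge1$ such that every increasing $L$-bi-Lipschitz homeomorphism $h$ of $\mathbb R$ extends to a quasiconformal homeomorphism of $\mathbb C$ which commutes with conjugation and has dilatation at most $C_0(1+\log L)^2$.*

The proof uses three known facts. Let $\mathbb H$ be the upper half-plane with the metric of curvature $-1$. A *finite lamination* $\sigma$ is a finite set of disjoint geodesics (leaves) with positive weights. The components of its complement are its *strata*. Its norm $\|\sigma\|$ is the supremum of the total weight crossed by an open geodesic segment of length one.

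(E1) *The finite earthquake theorem* ([Th], [GL], [GHL]). Let $P\subset\mathbb R$ be finite with at least three points, and let $h:P\to\mathbb R$ be strictly increasing. There are a finite lamination $\sigma$, consisting of diagonals of the ideal polygon spanned by $P$, and an element $A_S\in PSL_2(\mathbb R)$ for each stratum $S$, such that $A_S=h$ on $P\cap\partial S$. For adjacent strata $S,S'$, the map $A_S^{-1}A_{S'}$ translates along their common leaf by its weight, to the left as seen from $S$. The maps $A_S$ induce a homeomorphism of $\widehat{\mathbb R}$. Their inverses form a right earthquake along the image lamination $\sigma'$, which carries the same weights.

(E2) ([Th]) For a left or right earthquake, the translation length of $A_S^{-1}A_{S'}$ is at least the total weight of the leaves separating $S$ from $S'$.

(E3) Let $G(\sigma)$ be the Riemann surface obtained by cutting $\mathbb H$ along each leaf and inserting a Euclidean strip whose width is the weight. There are universal constants $c_0>0$ and $K_0$ with the following property. If $\|\sigma\|\le c_0$, there is a $K_0$-quasiconformal map of $G(\sigma)$ onto $\mathbb H$ which is the identity on the ideal boundary arcs of the strata.

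Fact (E3) combines two theorems. By Epstein-Marden-Markovic [EMM, Theorem 4.2], bending $\mathbb H$ along a lamination of small norm embeds it as the dome of a quasidisk $\Omega$. The nearest point retraction is conformal over each stratum, and the preimage of a leaf is a crescent whose angle is the weight, so $\Omega=G(\sigma)$. By the theorem of Sullivan and Epstein-Marden [EM], $\Omega$ maps $K_0$-quasiconformally onto its dome with identity boundary values.

Passing through grafted surfaces is an idea from the theory of complex earthquakes (see [Mc], [EMM]). Estimates like the one in Step 1 below appear in [GHL].

*Proof of Theorem 3.1.* It suffices to find, for each finite $P\subset\mathbb R$, a quasiconformal self-map of $\mathbb H$ with the stated dilatation which agrees with $h$ on $P$. We can then reflect, let $P$ increase to a dense set, and use a normal family argument. Take $\sigma,\sigma'$ and $A_S$ from (E1).

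**Step 1. Bounding the two laminations**

Set $H(x+iy)=h(x)+iy$. Since $\sinh\frac12d(z,z')=|z-z'|/(2\sqrt{\Im z\,\Im z'})$, we have
$$d(H(z),H(z'))\le d(z,z')+2\log L.\tag{3.1}$$

Let $z$ lie on a leaf bounding a stratum $S$, and let $\xi$ be either endpoint of that leaf. The set $P\cap\partial S$ contains two further points $\xi',\xi''$. Writing $[\cdot,\cdot]$ for the difference quotient of $h$, we have
$$A_S'(\xi)=\frac{[\xi,\xi'][\xi,\xi'']}{[\xi',\xi'']}\ge L^{-3}.$$
Thus the Poisson kernel $\mathcal P(z,\xi)=\Im z/|z-\xi|^2$ satisfies
$$\mathcal P(A_Sz,h(\xi))\le L^3\,\mathcal P(z,\xi)\le L^5\,\mathcal P(H(z),h(\xi)).$$

The quotient of the first kernel by the last equals $\cosh d-\sinh d\cos\theta$. Here $d=d(A_Sz,H(z))$, and $\theta$ is the angle at $A_Sz$ between the directions to $H(z)$ and $h(\xi)$. For one of the two endpoints we have $\cos\theta\le0$. Hence $\cosh d\le L^5$, and
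$$d(A_Sz,H(z))\le\log2+5\log L.\tag{3.2}$$

Now let $z,z'$ be the first and last points at which a unit segment crosses leaves. Let $S$ be the stratum before $z$ and $S'$ the one after $z'$. By (E2), (3.1) and (3.2), the weight crossed is at most
$$d(A_Sz,A_{S'}z)\le d(A_Sz,A_{S'}z')+1\le4+12\log L=:\omega.$$
So $\|\sigma\|\le\omega$. The same argument for $h^{-1}$ gives $\|\sigma'\|\le\omega$.

**Step 2. Spreading the earthquake over strips**

Put $\kappa=c_0/\omega$. Map $G(\kappa\sigma)$ onto $G(\kappa\sigma')$ by $A_S$ on each stratum and by an affine shear on each strip. A strip of width $\kappa w$ is sheared by the amount $w$, so the dilatation is at most $2+\kappa^{-2}$. Applying (E3) on both sides gives a self-map of $\mathbb H$ with dilatation at most $K_0^2(2+\kappa^{-2})$. It has the boundary values of the earthquake, so it agrees with $h$ on $P$. ∎

## 4 Realization of configurations

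We now transplant real configurations into a general Teichmüller space. For $m\ge3$, an *$m$-patch* of $R$ is an open set $U$ of one of the following two types.

(a) $U$ is the projection of a half-disk $Q$ in the universal cover $\mathbb H$, centered on $\mathbb R$, whose closure is disjoint from its translates by nontrivial covering transformations.

(b) $U$ is the interior of a smoothly bounded compact subsurface which is a sphere with $m+1$ holes, none of whose boundary curves is null-homotopic in $R$.

If $R$ has ideal boundary, it contains infinitely many disjoint patches of type (a). If $\pi_1(R)$ is not finitely generated, $R$ contains essential compact subsurfaces of arbitrarily negative Euler characteristic. Cutting their handles, and grouping holes if necessary, gives $m$-patches of type (b) for every $m$. Thus $R$ has an $m$-patch for every $m$ whenever $T(R)$ is infinite dimensional.

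Let $x^v$, $v\in V$, be a finite family of real $m$-tuples with $0=x^v_1<\dots<x^v_m=1$. Let $L_{vw}$ be the largest of the ratios $(x^v_{i+1}-x^v_i)/(x^w_{i+1}-x^w_i)$ and their reciprocals.

**Theorem 4.1.** *For every $m$-patch $U$ of a surface $R$ there are a map $z_U$ from $T(R)$ to configurations, and Beltrami coefficients $\mu_v$ vanishing off $U$, such that the following hold. Here $\nu$ is any Beltrami coefficient vanishing on $U$, and $C_1>0$ is universal.*

*(i) $\delta(z_U(X),z_U(Y))\le\tau(X,Y)$ for all $X,Y\in T(R)$.*

*(ii) $\delta(z_U([\mu_v+\nu]),x^v)\le1$.*

*(iii) $\tau([\mu_v+\nu],[\mu_w+\nu])\le\log(1+\log L_{vw})+C_1$. This bound is given by a homeomorphism of $R$ which is the identity off $U$.*

*(iv) $\|\mu_v\|_\infty\le k<1$, where $k$ depends only on the family $(x^v)$ and the conformal type of $U$.*

*Proof.* **Step 1. The coefficients**

Let $\varepsilon>0$ be less than a quarter of every gap $x^v_{i+1}-x^v_i$. Put
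$$I^v_a=[x^v_a-\varepsilon,x^v_a+\varepsilon],\qquad I_\infty=\widehat{\mathbb R}\setminus(-1/\varepsilon,1/\varepsilon),$$
and let $\Omega_v$ be the complement in $\widehat{\mathbb C}$ of these $m+1$ slits. Fix $v_0\in V$. Let $h_v$ be the homeomorphism of $\mathbb R$ which translates each $I^{v_0}_a$ onto $I^v_a$, is affine between these intervals, and is the identity outside $[0,1]$. Then $h_wh_v^{-1}$ is $2L_{vw}$-bi-Lipschitz. Let $F_v$ and $F_{vw}$ be the extensions of $h_v$ and $h_wh_v^{-1}$ given by Theorem 3.1.

In case (a), identify $U$ with $Q$, and choose a conformal map $\psi:\mathbb H\to Q$ taking $(-1/\varepsilon,1/\varepsilon)$ onto the diameter. In case (b), choose a quasiconformal homeomorphism $\psi:\Omega_{v_0}\to U$. In both cases $\psi$ extends homeomorphically to prime ends. Let $\mu_v$ be the Beltrami coefficient of $F_v\psi^{-1}$ on $U$. Step 3 will show that $\varepsilon$ can be chosen in terms of the family alone, and this gives (iv).

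The map $F_w^{-1}F_{vw}F_v$ fixes $\widehat{\mathbb R}$ pointwise, so it is isotopic to the identity relative to $\widehat{\mathbb R}$. Conjugate it by $\psi$ and extend it by the identity. The resulting homeomorphism of $R$ is isotopic to the identity modulo the ideal boundary. As a map from the structure $\mu_v+\nu$ to the structure $\mu_w+\nu$, its dilatation is at most that of $F_{vw}$. This proves (iii), with $C_1=\log2+\frac12\log C_0$.

**Step 2. The map $z_U$**

In case (a), put $\xi_a=\psi(x_a^{v_0})$ and let $\xi_\infty$ be an endpoint of the diameter of $Q$. Given $X=[\mu]$, let $f$ be a quasiconformal self-map of $\mathbb H$ whose coefficient is the lift of $\mu$, extended by reflection. Set $z_U(X)=(f(\xi_1),\dots,f(\xi_m),f(\xi_\infty))$. Lifting and reflecting an extremal map between $X$ and $Y$ proves (i).

In case (b), the cover of $X$ corresponding to $\pi_1(U)$ is planar with $m+1$ ends, labelled by means of $\psi$. By Koebe's theorem it is conformally the complement of disjoint sets $D_1,\dots,D_m,D_\infty$, each a closed round disk or a point. This model is unique up to a Möbius transformation. Let $\iota_a$ be the reflection in $\partial D_a$ when $D_a$ is a disk, and let $a'$ be the label following $a$ cyclically. Define $z_a\in D_a$ as follows:

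- If $D_a$ is a point, take that point.
- If $D_a$ is a disk and $D_{a'}$ is a point, take $\iota_a(D_{a'})$.
- If both are disks, take the fixed point of $\iota_a\iota_{a'}$ in $D_a$.

Set $z_U(X)=(z_a)$.

A $K$-quasiconformal map from $X$ to $Y$ respecting the markings lifts to a label-preserving map of these circle domains. By repeated reflection, the lift extends to a $K$-quasiconformal homeomorphism of $\widehat{\mathbb C}$ which intertwines the reflections. To see this, fill the disks remaining after $n$ reflections with reflected copies of fixed quasiconformal extensions, and let $n\to\infty$. The limit is quasiconformal, and its dilatation is at most $K$ off the limit set of the reflection group, which has area zero. The extension takes $z_U(X)$ to $z_U(Y)$, proving (i).

**Step 3. The choice of $\varepsilon$**

Let $z=z_U([\mu_v+\nu])$. In both cases there is a univalent map $g:\Omega_v\to\widehat{\mathbb C}$ such that $z_a$ lies in the component of $\widehat{\mathbb C}\setminus g(\Omega_v)$ corresponding to the slit labelled $a$. In case (a), take $g=f\psi F_v^{-1}$, with $\psi$ extended by reflection. In case (b), take the lift of $\psi F_v^{-1}$ to the circle domain. Normalize $g$ to fix $i,2i,3i$.

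Consider any sequence of such maps with $v$ fixed and $\varepsilon\to0$, allowing $R,U,\nu$ to vary. It is a normal family. Every limit is univalent on $\mathbb C\setminus\{x^v_1,\dots,x^v_m\}$, hence Möbius, hence the identity. The image under $g$ of a fixed small circle about $x^v_a$, or about $\infty$, separates the corresponding point of $z$ from $i$. Therefore $z\to x^v$ and $\delta(z,x^v)\to0$. So (ii) holds as soon as $\varepsilon$ is below a bound depending only on the family. ∎

## 5 Non-existence of Lipschitz extensions

The following obstruction is the basis of all our results.

**Theorem 5.1.** *For every $\lambda\ge1$ there is an integer $m$ with the following properties.*

*(1) If $R$ has an $m$-patch $U$, then $e(B(r),T(R))\ge\lambda$ for some $r$ depending only on $\lambda$ and the conformal type of $U$.*

*(2) If $R$ has infinitely many disjoint $m$-patches conformally equivalent to $U$, then every finite cover of this ball $B(r)$ has a member $B$ with $e(B,T(R))\ge\lambda$.*

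**Corollary 5.1.** *An infinite dimensional Teichmüller space is not quasi-isometric to any injective metric space, in particular not to $\ell^\infty$. It is not bi-Lipschitz equivalent to any Banach space.*

*Proof.* Theorem 5.1 gives $e(T(R),T(R))=\infty$, so the first assertion follows from Lemma 2.1.

The projection from Beltrami coefficients to $T(R)$ is a split submersion. Hence a neighborhood of $o$ is bi-Lipschitz equivalent to a closed ball in a complemented subspace of $L^\infty(R)$. Such a ball is a Lipschitz retract of $L^\infty(R)$. So Lipschitz maps with values near $o$ can be extended while multiplying the Lipschitz constant by at most a fixed factor.

If $T(R)$ were bi-Lipschitz equivalent to a Banach space $E$, the same would hold for a small ball of $E$. By dilation it would hold for all balls of $E$, with the same factor. Then $e(E,E)<\infty$, contrary to Lemma 2.1. ∎

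A surface of genus $g$ with $n$ punctures has an $m$-patch when $2g+n>m$. Thus the constants in (2.3) are not uniform.

**Corollary 5.2.** *For surfaces of finite type, $e(T(R),T(R))\to\infty$ as $\dim T(R)\to\infty$.*

We need two lemmas. The first says that, under a quasiconformal map, most gaps of a long arithmetic progression stay small compared with their distance to either end. The second identifies many triples of the first kind with triples of the second kind. Our use of Ramsey's theorem is in the spirit of Kalton [Ka], and a similar conflict between invariance and balanced subdivisions occurs in Moore [Mo].

**Lemma 5.1.** *Let $f$ be a $K$-quasiconformal homeomorphism of $\mathbb C$, let $N\ge8$, and let $0<\eta\le1$. Each of the inequalities*
$$|f(k)-f(k-1)|\ge\eta\,|f(k)-f(N)|,\qquad |f(k)-f(k+1)|\ge\eta\,|f(k)-f(0)|$$
*holds for at most $C_2\eta^{-2}K^2\log N$ integers $k\in[1,N-1]$, where $C_2$ is universal.*

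*Proof.* Replacing $f(z)$ by $f(N-z)$ exchanges the inequalities, so we treat the first. Measure lengths and areas in the metric $|dw|/|w-f(N)|$. For $k\le N-3$, the annuli $A_k=\{1<|z-k|<2\}$ lie in $A=\{1<|z-N|<N+1\}$, and no point belongs to more than four of them. By (2.1), the area of $f(A)$ is at most $2\pi K\log(16(N+2))$.

Suppose the first inequality holds for some $k\le N-3$. For $1<s<2$, the image of the circle $|z-k|=s$ surrounds $f(k-1)$ and $f(k)$ but not $f(N)$. If its length is $l$, a branch of $\log(w-f(N))$ takes values at $f(k-1)$ and $f(k)$ which differ by at most $l/2$. Hence $\eta\le e^{l/2}-1$, and so $l\ge\eta$.

These image curves form a family of modulus at least $(\log2)/(2\pi K)$. Thus $f(A_k)$ has area at least $\eta^2(\log2)/(2\pi K)$. Comparing areas, and allowing for the two remaining values of $k$, proves the lemma. ∎

To an increasing tuple $(a_0,\dots,a_N)$ we attach $N-1$ *left slots* and $N-1$ *right slots*. For $1\le k\le N-1$, the $k$-th left slot carries the triple $(a_{k-1},a_k,a_N)$, and the $k$-th right slot carries $(a_0,a_k,a_{k+1})$.

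**Lemma 5.2.** *For every $N\ge8$ there are an integer $m$, a finite connected multigraph with vertex set $V$, and integers $1\le a^v_0<\dots<a^v_N\le m$ for $v\in V$, such that:*

*(a) each edge joins a left slot of one of its endpoints to a right slot of the other, and these slots carry the same triple;*

*(b) each slot is used by at most one edge;*

*(c) there are at least $(N-1)|V|/2$ edges.*

*Proof.* By Ramsey's theorem (see [GRS]), choose $m$ so that every 3-coloring of the increasing triples in $\{1,\dots,m\}$ has a monochromatic set of size $N+1$. For an increasing $(N+1)$-tuple $A$, let $P_A$ and $Q_A$ be the uniform probability measures on its left and right triples.

We claim that some convex combination of the vectors $P_A-Q_A$ has $\ell^1$-norm less than one. Otherwise the separation theorem gives a function $\phi$ on triples with $|\phi|\le1$ and $\langle\phi,P_A-Q_A\rangle\ge1$ for all $A$. Color each triple by the third of $[-1,1]$ containing its value. A monochromatic $A$ gives a contradiction.

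We may take the coefficients rational. Clearing denominators gives a finite family of tuples, indexed by a set $V$ and with repetitions allowed, such that
$$\sum_T|p(T)-q(T)|<(N-1)|V|.$$
Here $p(T)$ and $q(T)$ count the left and right slots carrying the triple $T$. Both have total $(N-1)|V|$, so $\sum_T\min(p(T),q(T))\ge(N-1)|V|/2$. For each $T$, match $\min(p(T),q(T))$ pairs of slots. Finally, pass to a connected component with the largest ratio of edges to vertices. ∎

*Proof of Theorem 5.1.* Let $N$ be large, to be fixed in terms of $\lambda$. Take $m$ and the graph from Lemma 5.2. Denote the graph distance by $d$. All degrees are less than $2N$.

**Step 1. Constructing the real configurations**

For $1\le i\le m-1$, put $u_v(i)=1/(a^v_k-a^v_{k-1})$ if $a^v_{k-1}\le i<a^v_k$, and $u_v(i)=0$ if there is no such $k$. Thus $\sum_iu_v(i)=N$. Define
$$\gamma_v(i)=\frac1{2m}+\sum_{w\in V}N^{-3d(v,w)}u_w(i).$$
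Then $u_v\le\gamma_v\le N^{3d(v,w)}\gamma_w$, and
$$\sum_i(\gamma_v(i)-u_v(i))\le\frac12+N\sum_{j\ge1}(2N)^jN^{-3j}\le1.\tag{5.1}$$
So $s_v=\sum_i\gamma_v(i)$ lies in $[N,N+1]$. Define $x^v$ by $x^v_1=0$ and $x^v_{i+1}-x^v_i=\gamma_v(i)/s_v$. For this family, $L_{vw}\le2N^{3d(v,w)}$.

By (5.1), consecutive terms of the sequence $s_vx^v_{a^v_k}$, $0\le k\le N$, differ by an amount in $[1,2]$. Apply Theorem 3.1 to a piecewise affine map with these values, and rescale. We obtain a $3C_0$-quasiconformal homeomorphism of $\mathbb C$ with
$$k\mapsto x^v_{a^v_k},\qquad0\le k\le N.\tag{5.2}$$

Now apply Theorem 4.1 and set $X_v=[\mu_v]$. By (iv), these points lie in a ball $B(r)$ whose radius depends only on $N$ and the conformal type of $U$. Put $t=\log\log N+\log4+C_1$. For $v\ne w$ we have $1+\log L_{vw}\le4d(v,w)\log N$. Hence
$$\tau(X_v,X_w)\le d(v,w)+t,\qquad\delta(z_U(X_v),x^v)\le1.\tag{5.3}$$

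**Step 2. The extension problem**

Attach to each vertex $v$ a new edge of length $t$ with free endpoint $v'$. Let $S=\{v':v\in V\}$, and give $Z=V\cup S$ the path distance. By (5.3), the map $v'\mapsto X_v$ is 1-Lipschitz on $S$.

Suppose it has an extension satisfying (2.2), with values $Y_v$ on $V$. Let $z^v=z_U(Y_v)$, normalized so that $z^v_\infty=\infty$. By Theorem 4.1(i) and (5.3),
$$\delta(x^v,z^v)\le1+\lambda(t+1),\qquad\delta(z^v,z^w)\le2\lambda\quad\text{for adjacent }v,w.\tag{5.4}$$

Put $K'=e^{4\lambda}$ and $\eta=32^{-K'}$. Call a left slot of $v$ carrying $(a,b,c)$ *good* if $|z^v_b-z^v_a|<\eta|z^v_b-z^v_c|$. Call a right slot of $v$ carrying $(a,b,c)$ *good* if $|z^v_b-z^v_c|<\eta|z^v_b-z^v_a|$. All other slots are *bad*.

Suppose an edge joined a good left slot of $v$ to a good right slot of $w$. By (5.4), a $K'$-quasiconformal homeomorphism of $\mathbb C$ takes $z^v$ to $z^w$. Then (2.1) would give
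$$\frac1\eta<\frac{|z^w_b-z^w_a|}{|z^w_b-z^w_c|}\le16^{K'}(1+\eta)^{K'}\le\frac1\eta,$$
which is absurd. So every edge uses a bad slot, and there are at least $(N-1)|V|/2$ bad slots.

On the other hand, (5.2) and (5.4) give a $K$-quasiconformal homeomorphism of $\mathbb C$ with $k\mapsto z^v_{a^v_k}$, where
$$K=3C_0e^{2+2\lambda(t+1)}=C(\lambda)(\log N)^{2\lambda}.$$
By Lemma 5.1, each vertex has at most $2C_2\eta^{-2}K^2\log N$ bad slots. Consequently
$$N-1\le4C_2\,\eta^{-2}C(\lambda)^2(\log N)^{4\lambda+1}.$$
Since $\eta$ depends only on $\lambda$, we can fix $N$ so that this fails. Then the extension does not exist, which proves (1). Note that this step used no property of the points $X_v$ other than (5.3).

**Step 3. Deforming many patches independently**

Let $U_1,U_2,\dots$ be the patches in (2), with coefficients $\mu^j_v$ from Theorem 4.1. Their supports are disjoint. So for every $J$ and every word $(v_1,\dots,v_J)\in V^J$, the point $[\mu^1_{v_1}+\dots+\mu^J_{v_J}]$ lies in $B(r)$. Color the word by a member of the cover which contains this point.

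For large $J$, the Hales-Jewett theorem (see [GRS]) gives a monochromatic combinatorial line. This is a family of words indexed by $v\in V$, which have the letter $v$ in a fixed nonempty set of places and fixed letters elsewhere. Let $X_v$ be the corresponding points. They lie in one member $B$ of the cover.

The homeomorphisms in Theorem 4.1(iii) for different patches combine without increasing the dilatation. This gives the first inequality in (5.3). The second follows from Theorem 4.1(ii), applied to any one patch where the letter varies. Step 2 now gives $e(B,T(R))\ge\lambda$. ∎

## 6 A family of examples

Let $\ell=(\ell_k)_{k\ge1}$ be a sequence of positive numbers tending to infinity. Put
$$a_1=1,\qquad a_{k+1}=e^{\ell_k}a_k,\qquad R_\ell=\mathbb C\setminus\{0,a_1,a_2,\dots\}.$$

**Theorem 6.1.** *(1) Suppose that $R$ has ideal boundary or, more generally, has infinitely many disjoint conformally equivalent $m$-patches for every $m$. Then $T(R)$ is not quasi-isometric to any $T(R_\ell)$.*

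*(2) For every infinite dimensional $T(R)$ there is a sequence $(b_k)$ such that $T(R)$ is not quasi-isometric to $T(R_\ell)$ whenever $\ell_k\ge b_k$ for all $k$.*

*(3) There are continuum many sequences $\ell$ for which the spaces $T(R_\ell)$ are pairwise non-quasi-isometric.*

Part (1) applies to the unit disk. By translating or dilating a patch, it also applies to $\mathbb C\setminus\mathbb Z$ and to $\mathbb C\setminus\{0,1,2,4,\dots\}$. Taking $a_k=k!$ gives the examples of §1.

To prove the theorem, we compare $T(R_\ell)$ with a product. For $n\ge2$ let $T_n=T(\mathbb C\setminus\{0,a_1,\dots,a_n\})$. Its isometry type depends only on $n$. For $k\ge n$, identify $T(\mathbb C\setminus\{0,a_k,a_{k+1}\})$ with $\Delta$, with base point $0$. Let $\Delta^\infty$ be the open unit ball of $\ell^\infty$, and give $\Pi=T_n\times\Delta^\infty$ the supremum of the distances in all factors. Forgetting punctures defines a 1-Lipschitz map
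$$p:T(R_\ell)\to\Pi.$$
It is holomorphic, being locally bounded and holomorphic in each coordinate. Write $B_\Pi(\varrho)$ for the open ball of radius $\varrho$ about $p(o)$.

**Lemma 6.1.** *There is a universal constant $C_3\ge1$ with the following property. If $\ell_k\ge12\exp(12C_3\varrho)$ for all $k\ge n$, there is a $C_3$-Lipschitz map $q:B_\Pi(\varrho)\to T(R_\ell)$ such that $q\circ p$ is the identity on $B(\varrho)$.*

*Proof.* We recall the description of tangent vectors by vector fields (see [GL]). For $\mu\in L^\infty(\mathbb C)$ and $\zeta\ne0$, there is a unique continuous $W$ with $\bar\partial W=\mu$, $W(0)=W(\zeta)=0$, and $W(z)=o(|z|^2)$ at infinity. For a universal $C$ it satisfies
$$|W(z)|\le C\|\mu\|_\infty|z|\,\bigl(1+\bigl|\log|z/\zeta|\bigr|\bigr).\tag{6.1}$$
Let $E\subset\mathbb C$ be a closed discrete set containing $0$ and $\zeta$. By Bers' approximation theorem, $\mu$ represents the zero tangent vector of $T(\mathbb C\setminus E)$ exactly when $W$ vanishes on $E$. We take $C_3=1+2C$.

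A point $X\in B(3C_3\varrho)$ is represented by a $K$-quasiconformal homeomorphism $f$ of $\mathbb C$ with $f(0)=0$ and $K=\exp(6C_3\varrho)$. Put $z_k=f(a_k)$. Since $\ell_k\ge12K^2$ for $k\ge n$, applying (2.1) to $f$ and $f^{-1}$ gives
$$\log|z_k/z_n|\le K\log32\quad(k\le n),\qquad\log|z_{k+1}/z_k|\ge1+2K\log32\quad(k\ge n).$$
Put $t_n=\max_{k\le n}\log|z_k|$, and $t_k=\log|z_k|$ for $k>n$. Then
$$1+\log|z_{k+1}/z_k|\le2(t_{k+1}-t_k),\qquad k\ge n.\tag{6.2}$$

We claim that $dp_X$ is invertible, with inverse of norm at most $C_3$. Suppose first that $dp_X$ annihilates the vector represented by $W$, where $W(0)=W(z_n)=0$. Then $W$ vanishes at $z_1,\dots,z_n$, and $W(z_{k+1})/z_{k+1}=W(z_k)/z_k$ for $k\ge n$. So $W$ vanishes at every $z_k$, and the vector is zero.

Next take a tangent vector at $p(X)$ of norm less than one. Represent its components by fields $W_0$ and $W_k$, $k\ge n$, whose $\bar\partial$-derivatives are bounded by one. Normalize them to vanish at $0$, with $W_0(z_n)=0$ and $W_k(z_k)=0$. Let $\beta$ be continuous, zero on $(-\infty,t_n]$, and affine on each $[t_k,t_{k+1}]$, with
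$$\beta(t_{k+1})-\beta(t_k)=W_k(z_{k+1})/z_{k+1}.$$
Let $\chi$ equal $1$ on $(-\infty,t_n]$ and $0$ on $[t_{n+1},\infty)$, and be affine in between. The field
$$W(z)=\chi(\log|z|)\,W_0(z)+z\,\beta(\log|z|)$$
has the prescribed components. By (6.1) and (6.2), both $|\beta'|$ and $|\chi'(\log|z|)W_0(z)/z|$ are at most $2C$. Since $|\bar\partial\log|z||=1/(2|z|)$, we obtain $\|\bar\partial W\|_\infty\le1+2C$. Also $W=O(|z|\log|z|)$ at infinity. This proves the claim, so $p$ is a local diffeomorphism on $B(3C_3\varrho)$.

Join $p(o)$ to $y\in B_\Pi(3\varrho)$ by the path which is a constant speed geodesic in each factor. This path has length less than $3\varrho$ and depends continuously on $y$. Any partial lift starting at $o$ has length at most $C_3$ times that of the path, so it stays in a closed ball inside $B(3C_3\varrho)$. By completeness the whole path lifts. Its endpoint $q(y)$ depends continuously on $y$. Thus $q$ is a local inverse of $p$, and $\|dq\|\le C_3$.

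Geodesics between points of $B_\Pi(\varrho)$ stay in $B_\Pi(3\varrho)$, so $q$ is $C_3$-Lipschitz on $B_\Pi(\varrho)$. Finally, $q\circ p$ and the identity are two lifts of $p$ on the connected set $B(\varrho)$ which agree at $o$. Hence they coincide. ∎

*Proof of Theorem 6.1.* **Step 1. Upper bounds for the extension constants**

We prove two statements.

$(P_1)$ For every $n\ge2$ there is a constant $\Lambda_n$, and for every $r$ a number $b(n,r)$, such that $e(B(r),T(R_\ell))\le\Lambda_n$ whenever $\ell_k\ge b(n,r)$ for all $k\ge n$.

$(P_2)$ There is a universal $\Lambda$ such that, for all $\ell$ and $r$, the ball $B(r)$ is a finite union of sets $B$ with $e(B,T(R_\ell))\le\Lambda$.

Let $f:S\to B(r)$ be 1-Lipschitz, with $S\subset Z$. We may replace the distance on $Z$ by $\min(d,2r)$. Suppose each coordinate of $p\circ f$ has an extension satisfying (2.2) with the same constant $\lambda$. Together these extensions take values in $B_\Pi(\varrho)$, where $\varrho=r+\lambda(2r+1)+1$. If Lemma 6.1 applies with this $\varrho$, composing with $q$ extends $f$ with constant $C_3\lambda$.

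By (2.3), we may take $\lambda$ larger than both $e(T_n,T_n)$ and $e(\Delta,\Delta)$. This proves $(P_1)$.

For $(P_2)$, take a universal $\lambda>e(\Delta,\Delta)$. Given $r$, and hence $\varrho$, choose $n$ so large that Lemma 6.1 applies. The image of $B(r)$ in $T_n$ is relatively compact. So $B(r)$ is a finite union of sets whose images in $T_n$ have diameter at most one. If $f$ takes values in one of these sets, extend its $T_n$-coordinate to $Z\setminus S$ by any one of its values. This extension satisfies (2.2), and $(P_2)$ follows.

**Step 2. Proof of (1) and (2)**

Suppose that $T(R)$ and $T(R_\ell)$ are quasi-isometric. For some integer $c\ge2$ there is a map $\varphi:T(R)\to T(R_\ell)$ as in Lemma 2.1 with $\tau(\varphi(o),o)\le c$. It maps $B(r)$ into $B(cr+2c)$, so
$$e(B(r),T(R))\le5c^2\,e(B(cr+2c),T(R_\ell))\qquad\text{for all }r.\tag{6.3}$$

Pulling back the covers in $(P_2)$ shows that every ball of $T(R)$ is a finite union of sets with extension constant at most $5c^2\Lambda$. Under the hypothesis of (1), this contradicts Theorem 5.1(2).

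For (2), use Theorem 5.1(1) to choose $r_n$ with $e(B(r_n),T(R))>5n^2\Lambda_n$. Let $(b_k)$ increase to infinity, with $b_n\ge b(n,nr_n+2n)$ for $n\ge2$. If $\ell_k\ge b_k$ for all $k$, then $(P_1)$ with $n=c$ contradicts (6.3) at $r=r_c$.

**Step 3. Proof of (3)**

Let $\mathcal N$ be the space of sequences $s$ of positive integers, with the product topology. Write $T^s=T(R_\ell)$, where $\ell_k=s_1+\dots+s_k$. For an integer $c\ge2$, let $\mathcal G_c$ be the set of pairs $(s,s')$ such that
$$e(B(r),T^s)>5c^2\,e(B(cr+2c),T^{s'})\qquad\text{for some }r.$$

We show that $\mathcal G_c$ has dense interior in $\mathcal N^2$. Prescribe finite initial segments of $s$ and $s'$, and choose $n\ge2$ greater than the length of the second. Take $m$ from Theorem 5.1 for some $\lambda>5c^2\Lambda_n$.

Extend the segment of $s$ so that it determines $a_1,\dots,a_m$. Take a disk about $0$ with radius between $a_{m-1}$ and $a_m$, and remove small disks about $0,a_1,\dots,a_{m-1}$. This is one and the same $m$-patch for all continuations of $s$. Hence there is a single $r$ with $e(B(r),T^s)\ge\lambda$ for all of them. Now extend the segment of $s'$ to length $n$, with $s'_n\ge b(n,cr+2c)$. By $(P_1)$, every pair continuing these two segments lies in $\mathcal G_c$.

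By (6.3), a pair with $T^s$ quasi-isometric to $T^{s'}$ lies outside some $\mathcal G_c$. Such pairs therefore form a meager subset of $\mathcal N^2$. Mycielski's theorem (see [Ke, Theorem 19.1]) states that a meager relation on a nonempty perfect Polish space admits a Cantor set of pairwise unrelated points. Applying it to $\mathcal N$ proves (3). ∎

**Remark 1.** A bi-Lipschitz homeomorphism, a uniform homeomorphism or a coarse equivalence between geodesic spaces is a quasi-isometry. So the spaces distinguished in Theorem 6.1 are inequivalent in each of these senses, although all of them are locally bi-Lipschitz equivalent by [Fl].

**Remark 2.** Our results do not give a full classification. We do not know whether two surfaces with quasi-isometric infinite dimensional Teichmüller spaces must be related by a quasiconformal or anti-quasiconformal homeomorphism.
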